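\documentclass[reqno,12pt]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amssymb}
\usepackage{hyperref}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemma}[theo]{Lemma}
\newcommand{\R}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\p}{\partial}
\newcommand{\e}{\epsilon}
\newcommand{\jt}{\langle t\rangle}
\numberwithin{equation}{section}

\begin{document}
\title{Elizabethan vortices in Euclidean space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Elizabethan vortices are complete negatively curved surfaces which arise from the Sinh--Gordon and Tzitzeica reductions of the Taubes equation. Dunajski and Gavrea embedded the circularly symmetric ones in hyperbolic 3--space, and showed that they are not Euclidean surfaces of revolution. We prove that they nevertheless have smooth isometric embeddings in $\R^3$, for every vortex number and for arbitrary vortex positions. The embedded surface is a double scroll which winds onto two skew lines. The same holds for every complete simply connected surface whose curvature is negative, decays exponentially, and has bounded logarithmic derivatives.
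\end{abstract}
\maketitle

\section{Introduction}
An Abelian vortex on a Riemannian surface $(\Sigma,g)$ is determined by the function $u=\ln|\phi|^2$, where $\phi$ is the Higgs field. Away from the zeros of $\phi$ this function obeys the Taubes equation \cite{taubes}
\begin{equation}\label{taubes}
\Delta u=e^u-1 .
\end{equation}
Dunajski \cite{D12} observed that if the conformal factor of $g$ is $e^{-au}$, then (\ref{taubes}) becomes the Sinh--Gordon equation for $a=1/2$ and the Tzitzeica equation for $a=2/3$. From the radial solutions Dunajski and Gavrea \cite{DG} built, for each vortex number $N$, a complete surface $\Sigma_N\cong\R^2$ which approaches a cone of angle $2\pi(1+aN)$. They called these surfaces Elizabethan vortices. Their main theorems embed $\Sigma_N$ as a surface of revolution in the hyperbolic space $\HH^3$ of curvature $-1/L^2$, provided that $L^2\leq 2/a$. Their Euclidean non--existence argument concerns only surfaces of revolution, and in their introduction they raise the possibility of a less symmetric embedding in $\R^3$.

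The hyperbolic problem now belongs to a general theory. Building on work of Alexandrov and Pogorelov, and on the rigidity theorem of Luo, Luo and Rao \cite{LLR}, Zhao \cite{Zhao} has shown that a complete plane with Gaussian curvature $K>-1/L^2$ has a canonical smooth convex realisation in $\HH^3$. A vortex surface has $\min K=-a/2$, so convexity is lost when $L^2>2/a$, and these methods cannot reach Euclidean space.

The Euclidean question is a case of Yau's problem \cite[No.~57]{Yau}, which asks for conditions under which a complete negatively curved surface embeds isometrically in $\R^3$. Hong \cite{Hong} produced smooth isometric \emph{immersions} when $|K|$ decays monotonically and faster than $d^{-2-\delta}$, where $d$ is the distance from a point, subject to bounds on the angular derivatives of $\ln|K|$. Cao, Han, Huang and Wang \cite{CHHW} allowed slower decay and some oscillation. Neither theorem controls self--intersections. These are a real concern, as the symmetric equilibrium shapes of an elastic cone run into themselves when the excess angle is large \cite{MBG}.

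We shall prove that every Elizabethan vortex has a $C^\infty$ isometric \emph{embedding} in $\R^3$. There is no restriction on $N$, and the vortices need not sit at the same point. The proof uses only that $\Sigma$ is complete and simply connected, and that
\begin{equation}\label{hyp}
K=-k^2,\qquad 0<k\leq Ce^{-cd},\qquad \sup_\Sigma|\nabla^j\ln k|<\infty\quad\mbox{for all } j\geq1,
\end{equation}
where $c,C$ are positive constants. Our main results are Theorem \ref{general}, which embeds all such surfaces, and Theorem \ref{vortex}, which applies this to vortices. By an embedding we mean an immersion which is a homeomorphism onto its image. The images we construct are not closed: they accumulate on two straight lines.

The idea is to roll the surface up from both sides, like a scroll. Each roll widens linearly along its axis, so two rolls with parallel axes would collide. We twist the strip between the rolls so that the axes become skew, and separate faster than the rolls widen. The device of making one principal curvature large, in order to solve the Gauss--Codazzi equations for a long time, is due to Poznyak \cite{Poz} and is also used in \cite{Hong}. What we add is the double scroll, and estimates which keep its layers apart all the way to infinity.

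In \S\ref{s_multi} we verify (\ref{hyp}) for vortex surfaces. In \S\ref{s_lin} and \S\ref{s_roll} we show that the cross--sections of a thin scroll are governed by a linear wave equation. A suitable family of cross--sections is found in \S\ref{s_spiral}, and the embedding is assembled in \S\ref{s_emb}. The Appendix contains the energy estimates.

\section{Multi--vortex surfaces}\label{s_multi}
Fix $a\in(0,1]$ and a polynomial $q(\zeta)$ of degree $N\geq1$, whose zeros are the vortex positions. We look for a solution of (\ref{taubes}) on $\CC$ with the metric
\[
g=e^{-au}g_0,\qquad g_0=|q|^{2a}\,d\zeta d\bar\zeta .
\]
In the local flat coordinate $\int q^a d\zeta$ of $g_0$ the Taubes equation reads
\begin{equation}\label{flat}
\Delta_0u=e^{(1-a)u}-e^{-au}.
\end{equation}
If $g=e^v d\zeta d\bar\zeta$, then $e^u=|q|^2e^{-v/a}$, and the equation takes a form which is regular at the vortices:
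\begin{equation}\label{veq}
4v_{\zeta\bar\zeta}=ae^v\big(1-|q|^2e^{-v/a}\big).
\end{equation}
For $a=1/2$ this equation was solved by Wan and Au \cite{WA}, and for integers $1/a\geq2$ it is treated by Li \cite{Li}. The Tzitzeica case has $1/a=3/2$, so we include the barrier argument, together with the estimates we need.

\begin{prop}\label{multi}
Equation (\ref{veq}) has a unique smooth solution with $u\to0$ as $\zeta\to\infty$. The surface $\Sigma_q=(\CC,g)$ is complete, and its curvature $K=\frac a2(e^u-1)$ satisfies (\ref{hyp}).
\end{prop}
\begin{proof}
The right hand side of (\ref{veq}) is strictly increasing in $v$. Uniqueness therefore follows from the maximum principle. For existence it is enough to find continuous $H^1_{\rm loc}$ weak sub-- and supersolutions $v_-\leq v_+$, as there is then a smooth solution between them \cite[\S2]{Li}.

Take $v_+=a\ln(1+|q|^2)+C$. Its Laplacian is bounded independently of $C$, while the right hand side of (\ref{veq}) is at least $ae^C(1-e^{-C/a})$. Let $U$ be an open disc containing the zeros of $q$. Take $v_-=2a\ln|q|$ outside $U$, and $v_-=\max(2a\ln|q|,|\zeta|^2-C)$ in $U$. For large $C$ these functions have the required properties.

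It follows that $u\leq0$, and that $u$ is bounded outside $U$. There $g$ is comparable to $g_0$, so $g$ is complete. Write (\ref{flat}) as $\Delta_0u=W(u)u$ with $W$ smooth and positive. The strong maximum principle gives $u<0$, so $K<0$. Outside $U$ we have $W\geq c_0^2>0$. A point at $g_0$--distance $r$ from $U$ is the centre of an immersed flat disc of radius $r$ which avoids $U$. Comparison on this disc with the Bessel function $I_0$ gives $|u|\leq C/I_0(c_0r)$ at the centre, so $k$ decays exponentially.

Finally, interior elliptic estimates and the Harnack inequality on flat unit discs give $|\nabla_0^ju|\leq C_j|u|$ outside a compact set. As $\ln k-\frac12\ln(-u)$ is a smooth function of $u$, all covariant derivatives of $\ln k$ are bounded.
\end{proof}
For $q=(1+aN)^{1/a}\zeta^N$ the flat coordinate is $\zeta^{1+aN}$, and by uniqueness $\Sigma_q$ is the surface $\Sigma_N$ of \cite{DG}.

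\section{Geodesic coordinates and the linear model}\label{s_lin}
From now on $(\Sigma,g)$ is any complete simply connected surface satisfying (\ref{hyp}). We set
\[
A=\sup|\nabla\ln k|,\qquad \jt=1+|t|,\qquad \D=1+\p_\theta^2 ,
\]
and write $\|\cdot\|_j$ for the norm of $H^j(\R)$ in the variable $\theta$.

Let $\gamma(t)$ be a unit speed geodesic. The Fermi coordinates based on the geodesic which meets $\gamma$ orthogonally at $\gamma(0)$ cover $\Sigma$. In these coordinates $\gamma=\{x=0\}$, and
\begin{equation}\label{fermi}
g=dt^2+B(x,t)^2dx^2,\qquad B_{tt}=k^2B,\quad B(x,0)=1,\quad B_t(x,0)=0 .
\end{equation}
Since $|\nabla t|=1$, we have $k\leq Ce^{-c|t|}$ with $C$ independent of $x$.

\begin{lemma}\label{coef}
For each $j\geq0$, and for $x$ in a bounded interval,
\[
B\geq \jt/C,\qquad |\p_x^jB|\leq C\jt,\qquad |\p_x^jB_t|+|B-tB_t|\leq C,\qquad |\p^j_xk|\leq C\jt^jk .
\]
\end{lemma}
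\begin{proof}
For $j=0$ the upper bounds follow from (\ref{fermi}) and Gronwall's inequality, and the lower bound from $B_{tt}>0$. Assume the bounds for all orders below $j$. The frame $E_1=B^{-1}\p_x$, $E_2=\p_t$ satisfies $\nabla_xE_1=-B_tE_2$ and $\nabla_xE_2=B_tE_1$. Hence $\p_x^j\ln k$ is a sum of frame components of covariant derivatives of $\ln k$, each multiplied by at most $j$ factors $\p_x^lB$ or $\p_x^lB_t$ with $l<j$. This gives the bound on $\p_x^jk$. Then $Y=\p_x^jB$ satisfies $Y_{tt}=k^2Y+O(e^{-c|t|})$, and Gronwall's inequality completes the induction.
\end{proof}

We shall see that the radius of curvature of the cross--section of a thin scroll, regarded as a function of the tangent angle $\theta$ and the height $t$, approximately satisfies
\begin{equation}\label{wave}
Y_{tt}=k(t)^2\,\D Y .
\end{equation}
This equation degenerates as $|t|\to\infty$, but it loses only finitely many derivatives.

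\begin{lemma}\label{linear}
Let $0<k(t)\leq Ce^{-c|t|}$ and $|k'|\leq Ak$. There are an integer $p=p(c,A)$ and a constant $C'=C'(C,c,A)$ such that, for any solution of (\ref{wave}), the pair $\mathbf Y=(Y_t,\,Y-tY_t)$ satisfies
\[
\|\mathbf Y(t)\|_j\leq C'\|\mathbf Y(t_0)\|_{j+p}\qquad\mbox{if}\quad 0\leq t_0\leq t\quad\mbox{or}\quad t\leq t_0\leq 0.
\]
\end{lemma}
\begin{proof}
We use the frequency--dependent splitting of time which is customary for weakly hyperbolic equations. Take $t\geq0$. A Fourier mode of frequency $\nu$ obeys $Y''=(1-\nu^2)k^2Y$, so
\[
|\mathbf Y'|\leq 2(1+\nu^2)\jt^2k^2|\mathbf Y| .
\]
Thus $|\mathbf Y|$ grows by at most a fixed factor on $[0,\infty)$ if $|\nu|\leq2$. If $|\nu|>2$ the same is true on $[T,\infty)$, where $T=(2/c)\ln|\nu|$. For $t_0\leq t\leq T$ the energy $E=|Y'|^2+(\nu^2-1)k^2|Y|^2$ satisfies $E'\leq2AE$. Therefore $|Y'(t)|\leq C|\nu|e^{AT}|\mathbf Y(t_0)|$, and one integration bounds $Y$. The total growth is at most a fixed power of $|\nu|$.
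\end{proof}

Equation (\ref{wave}) has propagation speed $k$. Cutting off the data and using the Sobolev inequality, we obtain for every smooth solution
\begin{equation}\label{local}
|\p_\theta^jY(\theta,t)|\leq C\jt\,\big\|(Y,Y_t)|_{t=0}\big\|_{C^{j+p+1}(J)},
\end{equation}
where $J$ is the interval with centre $\theta$ and radius $\frac12+\int_\R k\,dt$.

\subsection{A distant geodesic}
The strip between the two rolls will follow a geodesic far from the vortices. Along such a geodesic the solutions of (\ref{wave}) are almost explicit.

\begin{lemma}\label{far}
There is an integer $p'$ with the following property. For every $\delta>0$ there is a geodesic $\gamma$ along which
\[
\int_\R k\,dt\leq\frac12,\qquad \int_{-\infty}^0k^2dt=\int_0^\infty k^2dt=:b\leq1,
\]
and such that the solution of (\ref{wave}) with $Y=Y_0$, $Y_t=bY_1$ at $t=0$ satisfies
\[
\big|Y-Y_0-btY_1-b|t|\D Y_0\big|(\theta,t)\leq\delta\,(1+b|t|)\,\|(Y_0,Y_1)\|_{C^{p'}[\theta-1,\theta+1]} .
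\]
\end{lemma}
\begin{proof}
Take a geodesic at distance $r\geq1$ from the base point of $d$, and place its origin so that the two integrals of $k^2$ agree. If $\gamma(t_*)$ is its closest point, then $d\geq\max(r,|t-t_*|)$ on $\gamma$, because $K<0$. On one of the two half--lines $|t-t_*|=|t|+|t_*|$, so $b\leq Ce^{-2c|t_*|}$. On the other hand $k\geq e^{-Ad}/C$ gives $b\geq e^{-2Ar}/C$. Hence $|t_*|\leq Cr$, and
\[
k\leq Ce^{-c_1(r+|t|)}\quad\mbox{on }\gamma,
\]
with $C$ and $c_1>0$ independent of $r$. For large $r$ the two integrals are as small as required, and (\ref{local}) holds with constants independent of $r$. Put $p'=p(c_1,A)+5$, and normalise the $C^{p'}$ norm of the data to $1$. Then $|\D^2Y|\leq C\jt$ at the point $\theta$.

Let $b_1=\int_\R\jt k^2dt$. Applying $\D$ to
\[
Y=Y_0+btY_1+\int_0^t(t-t')\,k^2\,\D Y\,dt'
\]
shows that $|\D Y-\D Y_0|\leq Cb_1|t|$. Substitute this back, and use $\int_0^t(t-t')k^2dt'=b|t|+O(b_1)$. The quantity to be estimated is then at most $C(b_1+b_1^2|t|)$. As $r\to\infty$ we have $b_1\to0$, and by the Cauchy--Schwarz inequality $b_1^2/b\leq2\int_\R\jt^2k^2dt\to0$.
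\end{proof}

\section{Rolled immersions}\label{s_roll}
Fix the coordinates (\ref{fermi}); the constants in this section may depend on them. We shall parametrise the surface by $(\theta,t)$, and treat $x=x(\theta,t)$ as an unknown, together with a second function $s(\theta,t)$. The symbols $B_t,B_x$ always denote partial derivatives of $B(x,t)$. We seek a map $X$ into $\R^3$ and an orthonormal frame $E_i$ such that
\[
dX=B\,dx\,E_1+dt\,E_2,\qquad dE_i=\sum_j\omega_{ij}E_j,\qquad\omega_{ij}=-\omega_{ji},
\]
where
\begin{equation}\label{forms}
\omega_{12}=-B_t\,dx,\qquad\omega_{13}=e^sd\theta,\qquad\omega_{23}=-Be^sx_t\,d\theta-k^2Be^{-s}x_\theta\,dt .
\end{equation}
The first structure equations, the symmetry condition $B\,dx\wedge\omega_{13}+dt\wedge\omega_{23}=0$ and the Gauss equation $d\omega_{12}=\omega_{13}\wedge\omega_{32}$ hold identically. The Codazzi equations $d\omega_{13}=\omega_{12}\wedge\omega_{23}$ and $d\omega_{23}=\omega_{21}\wedge\omega_{13}$ are
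\begin{equation}\label{codazzi}
s_t=BB_t\big(x_t^2-k^2e^{-2s}x_\theta^2\big),\qquad
\p_t(Be^sx_t)+B_te^sx_t=\p_\theta\big(k^2Be^{-s}x_\theta\big).
\end{equation}
A solution of (\ref{codazzi}) on a strip therefore determines $X$ up to a Euclidean isometry. The map $X$ is an isometric immersion wherever $x_\theta>0$. A superscript $\circ$ will denote the value at $t=0$.

\begin{prop}\label{approx}
There are an integer $n\geq p+2$ and a number $\Lambda$ with the following property. Let $m\geq1$, and let $I$ be an interval of length at most $m$. On the $\Lambda$--neighbourhood of $I$ prescribe smooth data
\[
x=x^\circ=x_0+\e\xi^\circ,\qquad x_t=\e\eta,\qquad s=0\qquad\mbox{at }t=0,
\]
where $|x_0|\leq m$, and $\xi^\circ,\eta$ have $C^n$ norm at most $m$. Let $R$ solve (\ref{wave}) with $k=k(x_0,t)$ and with data $R=\xi^\circ_\theta$, $R_t=\eta_\theta$. If $\e>0$ is small enough, then (\ref{codazzi}) has a smooth solution on $I\times\R$, and
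\begin{align}
x&=x_0+O(\e),\qquad Bx_\theta=\e R+O(\e^2\jt),\label{e1}\\
X_\theta&=\e R\,E_1^\circ+O(\e^2\jt),\label{e2}\\
X_t&=E_2^\circ+\e\eta E_1^\circ+\e\int_0^tk^2\big(R_\theta E_1^\circ-R\,E_3^\circ\big)dt'+O(\e^2).\label{e3}
\end{align}
The threshold for $\e$ and the implied constants depend only on $m$. Solutions obtained from the same initial values of $(x,x_t,s)$, but with different choices of $(I,x_0,\e)$, agree where both are defined.
\end{prop}
\begin{proof}
Write $x=x_0+\e\xi$. Let $\bar\xi$ solve
\begin{equation}\label{xibar}
(B^2\bar\xi_t)_t=k^2B^2\bar\xi_{\theta\theta}
\end{equation}
with data $(\xi^\circ,\eta)$ and with the coefficients frozen at $x_0$. Then $B\bar\xi$ solves (\ref{wave}), so $R=B\bar\xi_\theta$. In the Appendix we prove the existence and compatibility of the solutions. We also prove there that $\bar\xi$, $\bar\xi_\theta$ and $\jt^2\bar\xi_t$ are bounded, and that
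\begin{equation}\label{key}
|s|+|\xi-\bar\xi|+|\xi_\theta-\bar\xi_\theta|+\jt^2|\xi_t-\bar\xi_t|\leq C\e\qquad\mbox{on }I\times\R .
\end{equation}
Together with Lemma \ref{coef} this gives (\ref{e1}). The $dt$ components of (\ref{forms}) are $O(\e\jt^{-2})$. Hence $E_i=E_i^\circ+O(\e)$ for all $t$, which gives (\ref{e2}). Next,
\[
X_t=E_2+\e B\xi_tE_1,\qquad \p_tE_2=\e\big(B_t\xi_tE_1-k^2Be^{-s}\xi_\theta E_3\big).
\]
Replace $(\xi,s,E_1,E_3)$ by $(\bar\xi,0,E_1^\circ,E_3^\circ)$ on the right, and freeze the coefficients. The errors are $O(\e^2)$ and $O(\e^2\jt^{-2})$ respectively. Now (\ref{e3}) follows by integration, because (\ref{xibar}) says that $(B\bar\xi_t)_t+B_t\bar\xi_t=k^2R_\theta$.
\end{proof}

\subsection{Spiral data}
We call the data \emph{spiral} on an interval if there $\eta=0$ and $x^\circ_\theta=\D H$ for a given function $H(\theta)$. By (\ref{forms}) the initial curve is then planar, with support function $H$. More precisely, there are Cartesian coordinates $X=(Z,z)\in\CC\times\R$, the same on the whole interval, in which
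\[
E_1^\circ=(e^{i\theta},0),\quad E_2^\circ=(0,1),\quad E_3^\circ=(ie^{i\theta},0),\quad X^\circ=\big((H'-iH)e^{i\theta},0\big).
\]
The line $Z=0$ is the axis of the roll.

Let $h$ solve (\ref{wave}) with data $(H/\e,0)$, and assume that $H/\e$ is bounded in $C^{n+1}$. At points whose domain of dependence for (\ref{wave}) lies in the spiral interval, we have $R=\D h$ and $k^2R=h_{tt}$. Integration of (\ref{e3}) then yields
\begin{equation}\label{s1}
z_t=1+O(\e^2),\qquad X=\big(\e(h_\theta-ih)e^{i\theta},\,t\big)+O(\e^2\jt).
\end{equation}
By (\ref{e2}), along a level curve of $z$ we have $dt/d\theta=-z_\theta/z_t=O(\e^2\jt)$. Along this curve, therefore,
\begin{equation}\label{s2}
\frac{d}{d\theta}|Z|^2=2\e^2\Big(h_\theta\,\D h+O(\e\jt^2)\Big).
\end{equation}
If this derivative is negative, the cross--section spirals inwards and cannot meet itself.

The constants in Proposition \ref{approx} deteriorate as $|x_0|$ grows. The next Lemma shows that a sufficiently tight spiral compensates for this. Here and below $y=\theta-2$, and $M\geq5$ is a constant which will be fixed in \S\ref{s_spiral}.

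\begin{lemma}\label{tight}
There is a positive non--increasing function $\sigma$ on $[0,\infty)$ with the following property. Suppose that for $y\geq M$ the data are spiral, with
\begin{equation}\label{symbol}
H>0,\qquad -H'\geq H/y,\qquad |H^{(j)}|\leq2\,j!\,H/y^j\quad(j\leq n+1).
\end{equation}
Let $\theta_0\geq M+2$ be a point at which
\begin{equation}\label{small}
\max(1/y,\;yH)\leq\sigma(|x^\circ|).
\end{equation}
Then Proposition \ref{approx} gives a solution for $|\theta-\theta_0|\leq1$, and on $\{\theta_0\}\times\R$
\begin{equation}\label{good}
x_\theta>0,\qquad|x-x^\circ|\leq1,\qquad z_t\geq\tfrac12,\qquad\frac d{d\theta}|Z|^2<0,
\end{equation}
where the last derivative is taken along the level curves of $z$. Moreover $|X-(0,t)|\leq\jt/y$ there.
\end{lemma}
\begin{proof}
Take $x_0=x^\circ(\theta_0)$, $\e=H(\theta_0)$ and $y=\theta_0-2$. If $y$ is large, then (\ref{symbol}) gives
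\[
H/\e=1-\mu(\theta-\theta_0)+O(y^{-2}),\qquad 1/y\leq\mu\leq2/y,
\]
in the $C^{n+1}$ norm on $|\theta-\theta_0|\leq\Lambda+1$. So Proposition \ref{approx} applies, with $m$ depending only on an upper bound for $|x_0|$. The function $B(x_0,t)(1-\mu(\theta-\theta_0))$ solves (\ref{wave}) exactly. By (\ref{local}), at $\theta_0$ we have
\[
h=B+O(y^{-2}\jt),\qquad \D h=B+O(y^{-2}\jt),\qquad h_\theta=-\mu B+O(y^{-2}\jt).
\]
Since $B\geq\jt/C$, the bracket in (\ref{s2}) is at most
\[
-\frac{\jt^2}{y}\Big(\frac1C-\frac Cy-C\e y\Big),
\]
with $C$ depending only on $m$. This is negative once $1/y$ and $\e y$ are below a threshold which depends only on $m$. After lowering this threshold, the other claims follow from (\ref{e1}) and (\ref{s1}).
\end{proof}

\section{The double spiral}\label{s_spiral}
A positive function $P(\theta)$ is the radius of curvature of the plane curve $\int Pe^{i\theta}d\theta$. We now construct a compact family of such curves, each of which is simple and ends in two spirals. They will model the cross--sections of the scroll at all heights, including $t=\pm\infty$.

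Choose a smooth function $G(r)$ which is constant for $r\leq0$, has $G'<0$ for $r>0$, equals $G(0)-e^{-1/r}$ for small $r>0$, and equals $1/r$ for $r\geq1$. The derivatives $G'''$ and $G^{(5)}$ are negative for small $r>0$ and for $r\geq1$, so they are bounded above by a multiple of $|G'|$. We can therefore fix $M\geq5$ so large that
\[
h_0(\theta)=G\big((|\theta|-2)/M\big),\qquad \D h_0,\qquad \D^2h_0
\]
all have negative derivative for $\theta>2$. These three functions are even, equal $G(0)$ on $[-2,2]$, and tend to zero at infinity. For $y\geq M$ we have $h_0=M/y$.

Let $f\geq0$ be a smooth even function with integral $1$, supported in $[-\frac1{10},\frac1{10}]$. Set $f_\pm(\theta)=f(\theta\mp\pi/2)$. Let $\cos_+$ equal $\cos\theta$ on $[-\pi/2,\pi/2]$ and zero elsewhere, and put $\rho_c=f*\cos_+$. Then $\D\rho_c=f_++f_-$. Fix $0<\lambda<1/(8G(0))$ and define
\begin{equation}\label{rho}
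\rho=\rho_c+\lambda\D h_0,\qquad \rho_\pm=\D\rho\pm(f_+-f_-)=2f_\pm+\lambda\D^2h_0 .
\end{equation}
The curve defined by $\rho$ is close to one arch of a cycloid, with a small spiral at each end. Let $\mathcal P$ be the union of the two line segments which join $\rho$ to $\rho_+$ and to $\rho_-$.

\begin{lemma}\label{simple}
If $P\in\mathcal P$ and $-\infty\leq\theta_1<\theta_2\leq\infty$, then $\int_{\theta_1}^{\theta_2}Pe^{i\theta}d\theta\neq0$.
\end{lemma}
\begin{proof}
By the symmetry $\theta\to-\theta$ we may assume that $P=(1-\alpha)\rho_c+2\alpha f_++\lambda P_0$, where $0\leq\alpha\leq1$ and $P_0=(1-\alpha)\D h_0+\alpha\D^2h_0$. There are three cases.

Suppose that $\theta_2\leq2$. We show that $\int_{\theta_1}^{\theta_2}P\sin(\theta_2-\theta)d\theta>0$. Integration by parts gives
\[
\int_{\theta_1}^{\theta_2}P_0\sin(\theta_2-\theta)d\theta=P_0(\theta_1)\big(1-\cos(\theta_2-\theta_1)\big)+\int_{\theta_1}^{\theta_2}P_0'\big(1-\cos(\theta_2-\theta)\big)d\theta ,
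\]
where the boundary term is absent if $\theta_1=-\infty$. Both terms are non--negative. The first is positive if $\theta_1\geq-2$, and the second if $\theta_1<-2$. The contribution of $f_+$ is non--negative, as $\theta_2-\theta<\pi$ on its support. The function $\rho_c$ is an average of small translates of $\cos_+$, so it remains to check that
\[
\int_{\beta_1}^{\beta_2}\cos_+(\theta)\sin(\beta_2-\theta)d\theta\geq0\qquad\mbox{for }\beta_1<\beta_2\leq\pi .
\]
For $\beta_2\leq\pi/2$ the integrand is non--negative. Otherwise it changes sign once, from negative to positive, and its integral over $[-\pi/2,\pi/2]$ is $\frac\pi2\sin\beta_2\geq0$.

Suppose that $\theta_1\geq-1$. Then $\theta-\theta_1<\pi$ on the support of $f_+$, and the mirror image of the above argument gives $\int_{\theta_1}^{\theta_2}P\sin(\theta-\theta_1)d\theta>0$.

Finally suppose that $\theta_1<-1$ and $\theta_2>2$, and integrate $P$ against $\cos(\theta-\pi/4)$. This cosine is negative on any part of the support of $\rho_c$ which is left out. So $\rho_c$ contributes at least its integral over $\R$, which is at least $\frac\pi2\cos(\frac\pi4+\frac1{10})>\frac12$. The function $2f_+$ also contributes more than $\frac12$. Integration by parts bounds the contribution of $\lambda P_0$ in modulus by $4\lambda G(0)<\frac12$.
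\end{proof}

Set $\theta_*=M+3$. We call a pair $(\theta_1,\theta_2)\in[-\infty,\infty]^2$ \emph{separated} if
\[
\theta_1\leq\theta_*,\qquad\theta_2\geq-\theta_*,\qquad\theta_2-\theta_1\geq1 .
\]
These pairs form a compact set, and the improper integrals in Lemma \ref{simple} converge uniformly on $\mathcal P$. Hence there is $\delta_0>0$ such that
\begin{equation}\label{delta0}
\Big|\int_{\theta_1}^{\theta_2}Pe^{i\theta}d\theta\Big|\geq\delta_0\qquad\mbox{for all $P\in\mathcal P$ and all separated pairs.}
\end{equation}
We also fix $\Theta\geq\theta_*+1$ with $\lambda h_0(\Theta)\leq\delta_0/50$. Nothing in this section depends on $\Sigma$.

\section{Euclidean embeddings}\label{s_emb}
\begin{theo}\label{general}
Let $(\Sigma,g)$ be a smooth, complete, simply connected surface which satisfies (\ref{hyp}). Then there is a $C^\infty$ isometric embedding $\iota:\Sigma\to\R^3$. The closure of $\iota(\Sigma)$ is the disjoint union of $\iota(\Sigma)$ and two skew lines. Given $\kappa>0$, the embedding can be chosen to lie in the region $X_1^2+X_2^2\leq\kappa^2(1+X_3^2)$.
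\end{theo}
\begin{proof}
We shall choose first the geodesic $\gamma$, then the shape of the spirals, and last the thickness $\e$ of the scroll.

\smallskip\noindent\emph{Step 1. The geodesic.}
Take $\gamma$ from Lemma \ref{far}, and set $\eta=b\int_{-\infty}^\theta(f_+-f_-)$. This function is supported in $[-2,2]$, and it is responsible for the twist. Let $R$ and $h$ solve (\ref{wave}) along $\gamma$, with data $(\rho,\eta_\theta)$ and $(\lambda h_0,0)$ respectively. By Lemma \ref{far} and (\ref{rho}),
\[
R=\rho+b|t|\rho_\pm+O\big(\delta(1+b|t|)\big)\qquad\mbox{for }\pm t\geq0,
\]
with a constant independent of $\gamma$. Thus $R/(1+b|t|)$ is within $O(\delta)$ of an element of $\mathcal P$. For small $\delta$ it is bounded below by a positive constant on $|\theta|\leq\Theta$, and (\ref{delta0}) gives
\begin{equation}\label{chord}
\Big|\int_{\theta_1}^{\theta_2}Re^{i\theta}d\theta\Big|\geq\tfrac34\delta_0(1+b|t|)\qquad\mbox{for separated pairs in }[-\Theta,\Theta].
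\end{equation}

For $\theta\geq\theta_*$ we have $R=\D h$. Let $Y$ be one of $h$, $-h_\theta$, $\D h$. For $y\geq M$ its initial value $Y^\circ$ is a positive combination of $y^{-1},y^{-2},y^{-3}$. So $Y^\circ\leq\D Y^\circ\leq\frac32Y^\circ$, and the $C^{p'}$ norm of $Y^\circ$ on $[\theta-1,\theta+1]$ is at most $CY^\circ(\theta)$. For small $\delta$, Lemma \ref{far} gives
\begin{equation}\label{tail}
\tfrac12(1+b|t|)\,Y^\circ\leq Y\leq2(1+b|t|)\,Y^\circ\qquad\mbox{for }\theta\geq\theta_*,\quad Y\in\{h,-h_\theta,\D h\}.
\end{equation}
Fix such a $\delta$. This fixes $\gamma$, $b$ and the coordinates (\ref{fermi}). From now on $1+b|t|$ and $\jt$ are comparable.

\smallskip\noindent\emph{Step 2. The initial curve.}
Let $\sigma$ be the function from Lemma \ref{tight}, chosen to work also after the reflection $(\theta,x)\to(-\theta,-x)$. Define $\psi_0(S)=1$ for $S\leq2$, and $\psi_0(S)=\sigma(S+3)/\sigma(5)$ for $S\geq2$. The function $\psi=f*\psi_0$ is positive and non--increasing, has bounded derivatives of every order, equals $1$ for $S\leq1$, and satisfies
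\begin{equation}\label{psi}
\psi(S)\leq\psi(S-1)\leq\sigma(S+1)/\sigma(5)\qquad\mbox{for }S\geq0 .
\end{equation}
Define an even function $H$ by $H=\e\lambda h_0$ for $|\theta|\leq M+2$, and by
\[
H=\frac{dS}{d\theta}=\frac{\e\lambda M\,\psi(S)}{y}\quad\mbox{for }y\geq M,\qquad S|_{y=M}=0 .
\]
Then $S\to\infty$ as $\theta\to\infty$. We have $H=\e\lambda h_0$ as long as $S\leq1$. So $H$ is smooth, and it equals $\e\lambda h_0$ on any given bounded interval once $\e$ is small. Moreover $y\p_y\ln(yH)=\e\lambda M\psi'(S)\leq0$, and $(y\p_y)^j\ln(yH)=O(\e)$ for each $j\geq1$. Hence (\ref{symbol}) holds for small $\e$.

As initial data for (\ref{codazzi}) we take
\[
x^\circ=\int_0^\theta(\e\rho_c+\D H)\,d\theta',\qquad x_t=\e\eta,\qquad s=0 .
\]
They are spiral for $\theta\geq2$ and for $\theta\leq-2$. For $y\geq M$ we have $x^\circ=S+H'+\mbox{const}=S+O(\e)$. Thus $x^\circ\to\pm\infty$ as $\theta\to\pm\infty$, and we may assume that $|x^\circ|\leq S+1$.

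Let $\Theta'=\max(\Theta,\,2+1/\sigma(2))$, and assume that $\e\lambda M\leq\sigma(5)$. We claim that (\ref{small}) holds for all $\theta\geq\Theta'$. Indeed, (\ref{psi}) gives $yH\leq\sigma(S+1)$. If $S\leq1$, then $1/y\leq\sigma(2)\leq\sigma(S+1)$. If $S\geq1$, then
\[
y\geq\ln\frac yM=\int_0^S\frac{dS'}{\e\lambda M\psi(S')}\geq\frac1{\e\lambda M\psi(S-1)}\geq\frac1{\sigma(S+1)} .
\]

\smallskip\noindent\emph{Step 3. The immersion.}
Lemma \ref{tight} solves (\ref{codazzi}) for $|\theta|\geq\Theta'$. On $I=[-\Theta',\Theta']$ we apply Proposition \ref{approx} with $x_0=0$. For small $\e$ the rescaled data there do not depend on $\e$, and the corresponding functions $R$ and $h$ are those of Step 1. All these solutions fit together to a smooth solution on $\R^2$.

By Step 1, $R\geq\jt/C$ on $I\times\R$. So (\ref{e1}) and (\ref{good}) give $x_\theta>0$ and $|x-x^\circ|\leq1$ everywhere. It follows that $(\theta,t)\mapsto(x,t)$ is a diffeomorphism of $\R^2$, and that $X$ is a smooth isometric immersion of the whole of $\Sigma$.

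Let $(Z,z)$ be the Cartesian coordinates of the spiral $\theta\geq2$. By (\ref{s1}), (\ref{s2}) and (\ref{tail}), for small $\e$ the inequalities (\ref{good}) hold on $[\theta_*,\Theta']\times\R$ as well, and
\begin{equation}\label{radius}
|Z(\Theta,t)|\leq5\e\lambda h_0(\Theta)(1+b|t|)\leq\tfrac1{10}\e\delta_0(1+b|t|).
\end{equation}
The last claim of Lemma \ref{tight} shows that $X$ extends continuously to $\theta=\infty$ by $X(\infty,t)=(0,t)$. We have thus established the following property.
\begin{itemize}
\item[$(*)$] In $[\theta_*,\infty]\times\R$ each level set of $z$ is a graph over $[\theta_*,\infty]$, along which $|Z|$ decreases strictly to zero.
\end{itemize}
The same statements hold for $\theta\leq-\theta_*$, in the Cartesian coordinates of the other spiral. We obtain a continuous map
\[
X:[-\infty,\infty]\times\R\longrightarrow\R^3
\]
which sends the two boundary lines onto the two axes.

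\smallskip\noindent\emph{Step 4. Injectivity.}
On $[-\Theta,\Theta]$ the frame equations at $t=0$ give $E_1^\circ=(e^{i\theta},0)+O(\e)$ and $E_2^\circ=(0,1)+O(\e)$. By (\ref{e2}) and (\ref{e3}),
\begin{equation}\label{centre}
X_\theta=(\e Re^{i\theta},0)+O(\e^2\jt),\qquad X_t=(0,1)+O(\e)\qquad\mbox{for }|\theta|\leq\Theta .
\end{equation}
Let $-\Theta\leq\theta_1\leq\theta_2\leq\Theta$, and let $t$ be whichever of $t_1,t_2$ has the larger modulus. Join $(\theta_1,t_1)$ to $(\theta_2,t_2)$ by a segment at height $t$ and a segment of constant $\theta$. The increment of $X$ along the second segment is a multiple of a vector $(0,1)+O(\e)$. Projecting orthogonally to this vector gives
\begin{equation}\label{dist}
|X(\theta_2,t_2)-X(\theta_1,t_1)|\geq\e\Big|\int_{\theta_1}^{\theta_2}R(\theta,t)e^{i\theta}d\theta\Big|-C\e^2\jt(\theta_2-\theta_1).
\end{equation}

Now take two distinct points of $[-\infty,\infty]\times\R$, with $\theta_1\leq\theta_2$. If $\theta_1=\theta_2$, their images differ by $(*)$ or by (\ref{centre}). If $\theta_1\geq\theta_*$ or $\theta_2\leq-\theta_*$, they differ by $(*)$. In the remaining cases $\theta_1<\theta_*$ and $\theta_2>-\theta_*$.

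If $0<\theta_2-\theta_1\leq1$, then both angles lie in $[-\Theta,\Theta]$. The modulus of the integral in (\ref{dist}) is at least
\[
\cos(\tfrac12)\int_{\theta_1}^{\theta_2}R\,d\theta\geq\jt(\theta_2-\theta_1)/C ,
\]
so the right hand side of (\ref{dist}) is positive for small $\e$.

Otherwise the pair is separated. If $\theta_2>\Theta$, slide $(\theta_2,t_2)$ along its level curve to a point $(\Theta,t_2')$. By $(*)$ and (\ref{radius}), its image moves by at most $\frac15\e\delta_0(1+b|t_2'|)$. If $\theta_2\leq\Theta$, leave the point where it is and put $t_2'=t_2$. Treat the first point in the same way, with $-\Theta$ in place of $\Theta$. The new pair of angles is separated and lies in $[-\Theta,\Theta]$. By (\ref{chord}) and (\ref{dist}), for small $\e$ the new images are at least $\frac12\e\delta_0(1+b\max|t_i'|)$ apart. Therefore
\begin{equation}\label{final}
|X(\theta_2,t_2)-X(\theta_1,t_1)|\geq\tfrac1{10}\e\delta_0\big(1+b\max|t_i'|\big)>0 .
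\end{equation}

So $X$ is injective on $[-\infty,\infty]\times\R$. By (\ref{good}) and (\ref{centre}), $|X|\to\infty$ as $|t|\to\infty$, uniformly in $\theta$. The extended map is thus proper, and so it is a homeomorphism onto a closed set. Its restriction to $\R^2$ is the embedding $\iota$.

The inequality (\ref{final}) with $\theta_1=-\infty$ and $\theta_2=\infty$ shows that the two axes neither meet nor stay a bounded distance apart, so they are skew. Finally, by (\ref{centre}) and the sliding argument, every point of the image has the form $(0,t')+O(\e\langle t'\rangle)$ for some $t'$. This gives the last claim when $\e$ is small.
\end{proof}

\begin{theo}\label{vortex}
For every $a\in(0,1]$ and every non--constant polynomial $q$, the vortex surface $\Sigma_q$ has a $C^\infty$ isometric embedding in $\R^3$ with the properties listed in Theorem \ref{general}. In particular this holds for the Sinh--Gordon and Tzitzeica surfaces $\Sigma_N$, for all $N\geq1$.
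\end{theo}
\begin{proof}
Combine Proposition \ref{multi} with Theorem \ref{general}.
\end{proof}

\noindent{\bf Remarks}
\begin{itemize}
\item The loss of symmetry is unavoidable. An isometry of $\Sigma_N$ fixes the centre, which is the only minimum of $K$. The second fundamental form of any smooth isometric immersion in $\R^3$ is indefinite there. An isometry which preserves this form up to sign must permute the two principal directions, so such isometries form a group of order at most $8$. A rotation which preserves the form itself has order at most $2$. In particular $\Sigma_N$ is never a ruff with three or more identical pleats around its centre.
\item The vortices lie inside one of the rolls, and the strip which joins the rolls is almost flat. This is why the size of $N$ plays no role in the proof.
\item Chan \cite{Chan} proved that a complete, simply connected, non--positively curved surface embedded in $\R^3$ with square integrable second fundamental form is a plane. So no embedding of $\Sigma_q$ has finite bending energy.
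\end{itemize}

\section{Conclusions}
The excess angle of an Elizabethan vortex obstructs Euclidean surfaces of revolution, but it does not obstruct Euclidean embeddings. All Sinh--Gordon and Tzitzeica vortex surfaces, circularly symmetric or not, embed smoothly and isometrically in $\R^3$. More generally, for complete simply connected surfaces (\ref{hyp}) is a sufficient condition in Yau's problem, with self--intersections excluded.

We have not decided whether $\Sigma_q$ can be embedded as a closed subset of $\R^3$, or whether the exponential decay in (\ref{hyp}) can be relaxed to the polynomial rates which suffice for immersions. Nor does the method cover $\HH^3$ with $2/a<L^2<\infty$. In that range $K+1/L^2$ changes sign, and the Gauss--Codazzi equations are of mixed type.

\section*{Appendix}
\renewcommand{\theequation}{A.\arabic{equation}}
\setcounter{equation}{0}
Here we complete the proof of Proposition \ref{approx}. We take $t\geq0$; the case $t\leq0$ is the same. Put
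\[
x=x_0+\e\xi,\qquad w=B^2\xi_t,\qquad\tau=e^{-s}\xi_\theta .
\]
Then (\ref{codazzi}) becomes
\begin{equation}\label{sys}
\begin{aligned}
\xi_t&=B^{-2}w,\\
s_t&=\e^2B_t\big(B^{-3}w^2-k^2B\tau^2\big),\\
w_t&=e^{-s}k^2B^2\tau_\theta+\e B(k^2B)_x\tau^2+\e B_xB^{-3}w^2-s_tw,\\
\tau_t&=e^{-s}B^{-2}w_\theta-2\e B_xB^{-3}\tau w-s_t\tau .
\end{aligned}
\end{equation}
The coefficients are evaluated at $(x_0+\e\xi,t)$, and in the last two lines $s_t$ stands for the right hand side of the second. Conversely, (\ref{sys}) implies that $Q=\xi_\theta-e^s\tau$ obeys $Q_t=-2\e B_xB^{-3}wQ$. So the relation $\tau=e^{-s}\xi_\theta$ propagates from $t=0$.

The system (\ref{sys}) is symmetrised by $\mathrm{diag}(1,1,1,k^2B^4)$, and its characteristic speeds are $0,0,\pm e^{-s}k$. We use the standard theory of such systems \cite{Kato,Majda}. Smooth compactly supported data give a smooth solution, which is unique in domains of determinacy and persists while its $C^1$ norm is bounded. On a compact time interval the solution depends continuously on $\e$ in $H^j$, uniformly for data bounded in $H^{j+2}$.

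Let $\Lambda=2+2\int_\R\sup_xk\,dt$. Multiply $\xi^\circ$ and $\eta$ by a cut--off which equals $1$ on the $(\Lambda-1)$--neighbourhood of $I$ and is supported in its $\Lambda$--neighbourhood. The solutions found below have $e^{-s}\leq2$. By finite propagation speed, their values on $\{\theta\}\times\R$, for $\theta\in I$, are determined by the original data. This is the compatibility asserted in the Proposition.

\subsection*{Bounded times}
With $p$ from Lemma \ref{linear}, choose integers
\[
n_0=p+4,\qquad n_1\geq n_0+2+4(A+1)/c,\qquad n=n_1+p+4 .
\]
Write $V=(\xi,s,w)$. For $\e=0$ the system reduces to $s=0$ and (\ref{xibar}), and $Y=B\xi$ satisfies
\[
Y_t=B_t\,\xi+w/B,\qquad Y-tY_t=(B-tB_t)\,\xi-tw/B .
\]
This change of variables has determinant $-1$, and its coefficients are bounded by Lemma \ref{coef}. So Lemma \ref{linear} holds with $(\xi,w)$ in place of $\mathbf Y$. In particular the solution $\bar V$ for $\e=0$ satisfies $\|\bar V(t)\|_{n_1+4}\leq M_0$ for all $t$, where $M_0\geq1$ depends only on $m$. Given $T$, for small $\e$ the solution of (\ref{sys}) therefore exists on $[0,T]$, and satisfies $\|V\|_{n_1+1}\leq2M_0$ there.

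\subsection*{Large times}
We show that if $T$ is large, then the solution continues to all $t\geq T$ with
\begin{equation}\label{boot}
\|V(t)\|_{n_0}\leq3M_0 .
\end{equation}
We shall let a high norm grow exponentially, and recover (\ref{boot}) by interpolation. Assume (\ref{boot}) on an interval which starts at $T$, and let $\e\leq1/(3M_0)$. Then $|x-x_0|\leq1$, and $(V,\tau)$ is bounded in $C^2$. The constants below do not depend on $T$ or $\e$.

By Lemma \ref{coef}, the coefficients in (\ref{sys}) are of two kinds. Those which do not contain $k$ are $O(t^{-2})$, and those which do are $O(ke^{-ct/2})$. Their $x$--derivatives obey the same bounds. In the first three equations $\tau$ occurs only with coefficients of the second kind. Set
\[
\hat w=\p_\theta^{n_1}w,\qquad\hat\tau=kB^2\,\p_\theta^{n_1}\tau,\qquad
\mathcal E^2=1+\|\p_\theta^{n_1}V\|_0^2+\|\hat\tau\|_0^2 .
\]
Since $\tau=e^{-s}\xi_\theta$, we have $\|V\|_{n_1}+\|\tau\|_{n_1-1}\leq C\mathcal E$. Also $\mathcal E(T)\leq C$.

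Differentiate (\ref{sys}) $n_1$ times in $\theta$. Each resulting term is a coefficient times a product of derivatives of $(V,\tau)$, of total order at most $n_1+1$. Factors of order at most two are bounded. If at least two other factors remain, they are derivatives of $\p_\theta^2(V,\tau)$ of total order at most $n_1-3$. The Gagliardo--Nirenberg inequality then bounds their product in $L^2$ by $C\|(V,\tau)\|_{n_1-1}$. So every term is $O(t^{-2}\mathcal E)$ in $L^2$, except possibly for the two principal terms and the terms containing $\p_\theta^{n_1}\tau$.

In the first three equations, the terms containing $\p_\theta^{n_1}\tau$ have coefficients of the second kind, so they are pointwise $O(t^{-2}|\hat\tau|)$. In the fourth equation the same holds after multiplication by the bounded function $kB^2$. Using also $|\p_\theta\ln(kB^2)|\leq Ct$, we find that, up to errors which are $O(t^{-2}\mathcal E)$ in $L^2$,
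\[
\p_t\p_\theta^{n_1}(\xi,s)=0,\qquad \hat w_t=e^{-s}k\,\hat\tau_\theta,\qquad
\hat\tau_t=e^{-s}k\,\hat w_\theta+\hat\tau\,\frac{d}{dt}\ln(kB^2).
\]
Here $\frac d{dt}\ln(kB^2)\leq A+C/t$, because $\xi_t=O(t^{-2})$ and $\p_x\ln k=O(t)$. Also $\p_\theta(e^{-s}k)=O(t^{-2})$. Integration by parts gives $\mathcal E'\leq(A+C/t)\mathcal E$. For large $T$ it follows that
\[
\mathcal E(t)\leq Ce^{(A+1)t}.
\]
Interpolation with (\ref{boot}) yields $\|V\|_{n_0+2}\leq C\mathcal E^{2/(n_1-n_0)}\leq Ce^{ct/2}$. In the first three equations of (\ref{sys}), $\theta$--derivatives of $V$ enter only through $\tau$ and $\tau_\theta$. Therefore
\[
\frac d{dt}\|V\|_{n_0}\leq Ct^{-2}+Ce^{-ct}\|V\|_{n_0+2}\leq Ct^{-2}+Ce^{-ct/2}.
\]
Thus $\|V\|_{n_0}\leq2M_0+C/T+Ce^{-cT/2}$, which is strictly less than $3M_0$ if $T$ is large. Fix such a $T$, and then take $\e$ small. By continuity the solution exists, and satisfies (\ref{boot}), for all $t\geq0$.

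\subsection*{Comparison with the linear solution}
The second equation of (\ref{sys}) and (\ref{boot}) give $\|s\|_{n_0-1}\leq C\e^2$. By Lemma \ref{coef}, the pair $(\xi,w)$ therefore satisfies
\[
\xi_t=B^{-2}w+F_1,\qquad w_t=k^2B^2\xi_{\theta\theta}+F_2,\qquad\|F_i\|_{n_0-2}\leq C\e\jt^{-2},
\]
where the coefficients are now frozen at $x_0$. As $n_0-2=p+2$, Duhamel's formula and Lemma \ref{linear} give $\|(\xi-\bar\xi,w-\bar w)\|_2\leq C\e$ for all $t$. The estimate (\ref{key}) follows from the Sobolev inequality.

\end{document}
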